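\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,tmargin=3cm,bmargin=3cm,rmargin=2.2cm,lmargin=2.2cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,cite,hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ag}{\mathbb{A}}
\newcommand{\DA}{\mathcal{D}_{\mathbb{A}}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

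\begin{document}

\title{Heat trace and spectral action for fluctuations\\ of the standard Podle\'s sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We couple the Dirac operator of the standard Podle\'s sphere to an arbitrary selfadjoint one-form $\Ag$. We obtain the complete asymptotic expansions of the heat trace and of the spectral action, and an exact formula for the heat trace as an iterated series. The expansion in powers of $t$ is known to converge for $\Ag=0$. We prove that it diverges for every $\Ag\neq0$ and almost every value of the complex parameter of the Dirac operator, and we find the maximal growth rate of its leading logarithmic coefficients.
\end{abstract}

\section{Introduction}

On a closed spin manifold, the heat trace of the Dirac operator has a small-time expansion whose form does not change when a gauge potential is added. In noncommutative geometry the existence of such an expansion has to be established case by case. The standard Podle\'s sphere $S^2_q$, $0<q<1$, with the Dirac operators $\DD_w$, $w\in\C\setminus\{0\}$, of D\k{a}browski and Sitarz \cite{DS} is a demanding example, since the eigenvalues grow exponentially and the spectral triple is not regular \cite{NT}.

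Eckstein, Iochum and Sitarz \cite[Theorem 4.4]{EIS} proved that, for every $w$, the heat trace $\Tr e^{-t|\DD_w|}$ is equal for all $t>0$ to a convergent series
\begin{equation}\label{series}
\sum_{j=0}^\infty t^j\,\big(g_j\log^2t+h_j(\log t)\log t+c_j(\log t)\big),
\end{equation}
where the $g_j$ are constants and $h_j,c_j$ are smooth functions of period $\log q$. They deduced an exact spectral action for cut-offs which are Laplace transforms of suitable measures. General criteria for such exactness were then given by Eckstein and Zaj\k{a}c \cite{EZ}.

The spectral action is, however, a functional of the fluctuations $\DD_w+\Ag$ by one-forms, and about these much less is known. By \cite[Theorem 5.6]{EIS}, a small $\Ag$ does not change the terms which survive at $t=0$. Eckstein and Iochum \cite[discussion after Theorem B.11]{EI} record this result and ask whether the fluctuated action has an exact formula. We know of no later progress on the question.

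In this paper we treat all selfadjoint one-forms, with no smallness assumption. We show that the heat trace always has a complete asymptotic expansion \eqref{series}, and that so does the spectral action for smooth cut-offs with power decay (Theorems \ref{asym} and \ref{action}). The heat trace is also the sum of a convergent perturbation series, each term of which has an exact expansion (Theorem \ref{exact}). These expansions cannot be merged into one: for \emph{every} $\Ag\neq0$, the series \eqref{series} of $\DD_w+\Ag$ diverges for almost every $w$. So the theorem of \cite{EIS} extends to $\DD_w+\Ag$ if and only if $\Ag=0$ (Corollary \ref{rigid}). Quantitatively, $|g_{2p}|\le C^pq^{-p^2}$, and the constant in the exponent is optimal (Theorem \ref{growth}). For an explicit family of one-forms we prove divergence for all $w$. For a general $\Ag\ne0$ we do not know whether the exceptional null set of $w$ is empty.

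\medskip

In Section \ref{triple} we write the fluctuated operator as a difference operator on a quantum torus. Section \ref{zeta} gives the meromorphic extension of its zeta-function, through a study of eigenvalue clusters in the spirit of Weinstein \cite{We}. Section \ref{heat} contains the results on the heat trace, and Section \ref{sa} those on the spectral action. A lemma on constant terms, needed for the divergence, is proved in the Appendix.

\section{Spectral triple}\label{triple}

\subsection{The fluctuated Dirac operator}

We use the description of the triple given in \cite{SW,NT}, and put $Q:=q^2$. The $*$-algebra $\A(SU_q(2))$ is generated by $a,c$ with
\[
ac=qca,\quad ac^*=qc^*a,\quad cc^*=c^*c,\quad a^*a+c^*c=1,\quad aa^*+Qc^*c=1 .
\]
It is graded by $\deg a=\deg c=1$, $\deg a^*=\deg c^*=-1$. Let $\A_g$ be the part of degree $g$; the algebra of $S_q^2$ is $\A_0$. With $a^{(k)}:=a^k$ for $k\ge0$ and $a^{(k)}:=(a^*)^{-k}$ for $k<0$, the monomials $c^\mu(c^*)^\nu a^{(k)}$ form a basis. We call $\mu+\nu+|k|$ the \emph{length} of such a monomial.

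The maps $\partial_e,\partial_f$ obey $\partial(yy')=q^{-\deg y'/2}\partial(y)y'+q^{\deg y/2}y\,\partial(y')$, and their non-zero values on the generators are
\[
\partial_fa=-qc^*,\qquad \partial_fc=a^*,\qquad \partial_ea^*=c,\qquad \partial_ec^*=-q^{-1}a .
\]
The Hilbert space is the completion of $\A_1\oplus\A_{-1}$ for the Haar state. The Dirac operator and the selfadjoint one-forms are \cite[Theorem 2.1, Proposition 3.1]{NT}
\[
\DD_w=\begin{pmatrix}0&\bar w\,\partial_e\\ w\,\partial_f&0\end{pmatrix},\qquad
\Ag=\Ag_\omega=\begin{pmatrix}0&\omega^*\\ \omega&0\end{pmatrix},\quad \omega\in\A_{-2},
\]
where $\omega$ acts by left multiplication. Let $\DD:=\DD_{q^{-1}-q}$. Conjugation by a diagonal unitary gives
\begin{equation}\label{scale}
\DD_w+\Ag_\omega\simeq|\eps|^{-1}(\DD+\Ag_{\eps\omega}),\qquad \eps=(q^{-1}-q)/w ,
\end{equation}
so it suffices to study $\DA:=\DD+\Ag$. Put
\[
T_0:=(q^{-1}-q)\,\partial_f,\quad T:=T_0+\omega,\quad H_0:=T_0^*T_0,\quad H:=T^*T=H_0+V .
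\]
The operator $T$ has index zero, so the eigenvalues of $|\DA|$ are those of $H^{1/2}$, each counted twice.

The eigenvalues of $H_0$ are
\[
(q^{-n}-q^n)^2=\lambda(Q^n),\quad n\ge1,\qquad\text{where }\lambda(x):=x^{-1}-2+x ,
\]
with multiplicities $2n$. We call $n$ the \emph{level}. By the Peter--Weyl decomposition, the levels $\le n$ are spanned by the monomials of length $\le 2n-1$ in $\A_1$, and likewise for $T_0T_0^*$ and $\A_{-1}$. Let $2R$ be the largest length of a monomial of $\omega$, so that $R\geq1$ if $\omega\neq0$. Then $\omega$ and $\omega^*$ raise the level by at most $R$ and, being mutually adjoint, lower it by at most $R$. Hence $V$ changes the level by at most $2R$, and $VH_0^{-1/2}$ is bounded.

\subsection{A difference operator}

Embed $\A(SU_q(2))$ in the quantum torus $\TT$ generated by invertible $a,c,c^*$ subject to the first three relations above, by setting $a^*=(1-c^*c)a^{-1}$. Let
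\[
Y:=c^*c,\qquad X:=c^{-1}a,\qquad\text{so that}\qquad XY=QYX,\qquad (a^*)^k=\prod_{i=0}^{k-1}(1-Q^{-i}Y)\,a^{-k}.
\]
The degree zero part $\TT_0$ has the basis $e_{n,m}:=Y^nX^m$, $n,m\in\Z$, and $e_{n,m}$ is a positive multiple of $c^{n-m}(c^*)^na^m$. On $\TT_0$ we use the operators
\[
Ye_{n,m}=e_{n+1,m},\quad Ue_{n,m}=e_{n,m+1},\quad x\,e_{n,m}=Q^ne_{n,m},\quad v\,e_{n,m}=Q^{n-m}e_{n,m}.
\]
Elements of $\TT_0$ act by left multiplication; thus $X=Ux=xU$. We identify $\A_1$ and $\A_{-1}$ with subspaces of $\TT_0$ by writing their elements as $(c^*)^{-1}y$ and $-qa^{-1}y$ respectively, with $y\in\TT_0$.

\begin{lemma}\label{diffop}
With these identifications, $T$ and $T^*$ are the restrictions of
\begin{equation}\label{TT}
T=1-x-Q^{-1}Y^{-1}(1-v)+\phi,\qquad T^*=x^{-1}-1+\psi,
\end{equation}
where $\phi:=-q^{-1}a\,\omega\,(c^*)^{-1}$ and $\psi:=-q\,c^*\omega^*a^{-1}$. Moreover:
\begin{enumerate}
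\item[(i)] The monomials $Y^iX^j$ of $\phi$ satisfy $\max(-1,j)\le i\le R$, and those of $\psi$ satisfy $\max(1,j)\le i\le R$.
\item[(ii)] Let $\omega\ne0$, and let $Y^RP(X)$ and $Y^R\widetilde P(X)$ be the parts of $\phi$ and $\psi$ with $i=R$. Then $P\ne0$, and the exponents occurring in $\widetilde P$ are the opposites of those occurring in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in \cite[Section 3]{SW}, the derivations become inner after localization. For $y\in\A_g$,
\begin{align*}
(q^{-1}-q)\,\partial_fy&=q^{(1-g)/2}\,c^{-1}a^*\,y-q^{(1+g)/2}\,y\,c^{-1}a^*,\\
(q^{-1}-q)\,\partial_ey&=q^{-(1+g)/2}\,a(c^*)^{-1}y-q^{(g-1)/2}\,y\,a(c^*)^{-1},
\end{align*}
because both sides obey the same Leibniz rule and agree on the generators. The right-hand sides make sense on $\TT$. For $y=e_{n,m}$ they give
\begin{align*}
-q^{-1}a\;T_0\big((c^*)^{-1}y\big)&=(1-Q^{-1}Y^{-1})\,y+(Q^{n-m-1}Y^{-1}-Q^n)\,y,\\
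c^*\,T_0^*\big(-qa^{-1}y\big)&=-y+Q^{-n}y ,
\end{align*}
which proves \eqref{TT}.

A monomial $c^\mu(c^*)^\nu a^{(k)}$ of degree $-2$ and length $2l$ has $l=\nu-1$ if $k\ge0$, and $l=\mu+1$ if $k\le0$. It is determined by $(l,k)$. It contributes to $\phi$ the terms $Y^iX^{k+1}$ with $\nu-1\le i\le l$, and to $\psi$ the terms $Y^iX^{-k-1}$ with $\mu+1\le i\le l$. In both cases the coefficient for $i=l$ is non-zero. Finally $i\ge j$, since no negative power of $c$ occurs in $\phi$ or $\psi$.
\end{proof}

Let $\mathfrak D$ be the algebra of formal sums $B=\sum_{i,j}U^jY^if_{ij}(x,v)$, where $f_{ij}\in\C(x)[v]$, the index $i$ is bounded above, and finitely many $j$ occur for each $i$. We write $\CT$ for the constant term of a Laurent expansion at $0$.

\begin{definition}
For $B\in\mathfrak D$ let $\sigma(B):=\CT f_{00}(x,0)$. Regarding $H=T^*T$ as an element of $\mathfrak D$ by \eqref{TT}, we put
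\[
\sigma_p=\sigma_p(\omega):=\sigma(H^p),\qquad p\in\N .
\]
\end{definition}

Conjugation by $U$ or $Y$ only rescales $x$ and $v$, which does not affect constant terms. So $\sigma$ is a trace, of the same kind as the residue trace of Adler \cite{Ad}. It vanishes on the two-sided ideal generated by $v$, and modulo this ideal $U$ is central.

\section{The zeta-function}\label{zeta}

\subsection{Eigenvalue clusters}

List the eigenvalues of $H^{1/2}$ in increasing order with multiplicities, and cut the list into consecutive clusters $C_1,C_2,\dots$ with $2,4,\dots$ elements. By the min-max principle,
\begin{equation}\label{minmax}
|\kappa-(q^{-n}-q^n)|\le\|\Ag\|\qquad\text{for }\kappa\in C_n .
\end{equation}
Let $\Gamma_n$ be the circle $|Q^nz-1|=(1-Q)/2$, and let $G(z):=(z-H_0)^{-1}$. For large $n$, the circle $\Gamma_n$ encloses $\kappa^2$ exactly when $\kappa\in C_n$, and on it $\|G\|\le CQ^n$ and $\|VG\|\le Cq^n$. Since $G$ is trace class, the Neumann series converges there in trace norm. Hence, for $n\ge n_0$ and $g$ holomorphic near the closed disc bounded by $\Gamma_n$,
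\begin{equation}\label{neumann}
\sum_{\kappa\in C_n}g(\kappa^2)=\sum_{r=0}^\infty\tau_r(n;g),\qquad
\tau_r(n;g):=\Tr\frac1{2\pi i}\oint_{\Gamma_n}g(z)\,G(VG)^r\,dz .
\end{equation}
The component of the integrand in a level $>n+2Rr$ is holomorphic inside $\Gamma_n$. So the integral has rank at most $(n+2Rr+1)^2$, and
\begin{equation}\label{taubound}
|\tau_r(n;g)|\le C_0\,n^2\,(C_0q^n)^r\sup_{\Gamma_n}|g| .
\end{equation}
We enlarge $n_0$ so that $C_0q^{n_0}\le1/2$.

\begin{lemma}\label{rational}
For each $r$ there are rational functions $E_{rk},F_{rk}$ such that, for $n$ large in terms of $r$ and for all $g$,
\[
\tau_r(n;g)=\sum_{k=0}^rg^{(k)}\big(\lambda(Q^n)\big)\,\big(2n\,E_{rk}(Q^n)+F_{rk}(Q^n)\big).
\]
If $g$ is a polynomial, then $\CT\sum_kg^{(k)}(\lambda(x))E_{rk}(x)$ is the value of $\sigma$ on the part of $g(H_0+V)$ of degree $r$ in $V$.
\end{lemma}

\begin{proof}
By Lemma \ref{diffop}, the span of the $e_{n,m}$ with $n\ge1$ is invariant under $H_0$ and $H$. On it,
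\[
H_0=\lambda(x)-Q^{-1}(x^{-1}-1)\,Y^{-1}(1-v)
\]
preserves $m$ and is triangular in $n$, with distinct diagonal entries. Since $\lambda(x)\ne\lambda(Q^{-i}x)$ for $i\ge1$, we can solve $H_0W=W\lambda(x)$ recursively for an invertible element $W=\sum_{i\ge0}Y^{-i}W_i(x,v)$ of $\mathfrak D$ with $W_0=1$. The vectors $\hat e_{n,m}:=\sum_{i<n}W_i(Q^n,Q^{n-m})\,e_{n-i,m}$ form an eigenbasis. Write
\[
W^{-1}VW=\sum_{i\le2R}\sum_jU^jY^i\,V_{ij}(x,v).
\]
For fixed $i$ and large $n$, the coefficient of $\hat e_{n+i,m+j}$ in $V\hat e_{n,m}$ is $V_{ij}(Q^n,Q^{n-m})$, for every $m$.

The space $\A_1$ contains exactly one monomial $c^\mu(c^*)^\nu a^{(m)}$ of length $2n-1$ for each $n\ge\max(m,1-m)$. In $\TT_0$ this monomial is a non-zero multiple of $e_{n,m}$ plus terms $e_{n',m}$ with $1\le n'<n$. As $\A_1$ is invariant under $H_0$, it is spanned by the $\hat e_{n,m}$ with $(n,m)$ in
\[
\Sigma:=\{(n,m):1-n\le m\le n\}.
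\]

We compute the trace of the finite-rank operator in \eqref{neumann} in this basis. It is the sum, over closed paths $(n_t,m_t)_{0\le t\le r}$ in $\Sigma$, of the product of the matrix coefficients of $V$ along the path (its weight) times
\[
\Res_{z=\lambda(Q^n)}\ g(z)\prod_{t=0}^r\big(z-\lambda(Q^{n_t})\big)^{-1}.
\]
Only paths which meet the level $n$ contribute. Each step rises by at most $2R$, so up to translation there are finitely many closed paths of non-zero weight. Since $V\A_1\subset\A_1$, such a path lies in $\Sigma$ as soon as one of its vertices does.

We may therefore fix the shape of the path and the level of the shape which is placed at $n$, and let the first vertex on that level run over the $2n$ points $(n,m)\in\Sigma$. For large $n$ the summand is a linear combination of the $g^{(k)}(\lambda(x))$ with coefficients in $\C(x)[v]$, evaluated at $x=Q^n$ and $v=1,Q,\dots,Q^{2n-1}$. The sum of $v^i$ over these values is $2n$ for $i=0$, and $(1-x^{2i})/(1-Q^i)$ for $i\ge1$. This proves the first statement, and shows that the $E_{rk}$ are obtained by setting $v=0$.

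Now let $g$ be a polynomial. In the part of degree $r$ of $W^{-1}g(H)W=g(\lambda(x)+W^{-1}VW)$, the coefficient $f_{00}$ is the sum over the same shapes of the weight times the sum of the residues at all levels of the shape. At $v=0$, each of these terms differs from the corresponding term above by a substitution $x\mapsto Q^hx$, which preserves $\CT$. As $\sigma$ is a trace, the second statement follows.
\end{proof}

\begin{prop}\label{cluster}
There are polynomials $a_j,b_j$ such that, for every $J$ and $n\geq n_0$, and uniformly for $s$ in any vertical strip,
\begin{equation}\label{clusterexp}
\sum_{\kappa\in C_n}\kappa^{-s}=q^{ns}\Big[\sum_{j=0}^{J-1}\big(2n\,a_j(s)+b_j(s)\big)Q^{nj}+\OO\big((1+|s|)^{2J}n^2Q^{nJ}\big)\Big].
\end{equation}
Moreover $a_0=1$, $b_0=0$ and $a_p(-2p)=\sigma_p$.
\end{prop}

\begin{proof}
By \eqref{minmax} we have $Q^n\kappa^2-1=\OO(q^n)$ on $C_n$. Taylor's formula gives
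\[
q^{-ns}\sum_{\kappa\in C_n}\kappa^{-s}=2n+\sum_{k=1}^{2J-1}\binom{-s/2}{k}\sum_{\kappa\in C_n}(Q^n\kappa^2-1)^k+\OO\big((1+|s|)^{2J}nQ^{nJ}\big).
\]
Apply \eqref{neumann} to $g(z)=(Q^nz-1)^k$. By \eqref{taubound}, the terms with $r\ge2J$ sum to $\OO(n^2Q^{nJ})$. By Lemma \ref{rational}, for large $n$ the others sum to $2nE(Q^n)+F(Q^n)$ with $E,F$ rational. The total is $\OO(nq^n)$, so $E$ and $F$ vanish at $0$. Expanding them gives \eqref{clusterexp}, with $a_0=1$ and $b_0=0$.

For $s=-2p$, the coefficient of $2n\,Q^{0}$ in \eqref{clusterexp} is $a_p(-2p)$. We can also compute it from \eqref{neumann} with $g(z)=z^p$. The terms with $r>2p$ sum to $o(1)$, and by Lemma \ref{rational} the others contribute $\sigma(H^p)$.
\end{proof}

\subsection{The meromorphic extension}

For $\Re(s)>0$, let $\zeta_{\DA}(s)$ be the trace of $|\DA|^{-s}$ on the orthogonal complement of $\Ker\DA$.

\begin{prop}\label{mero}
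The function $\zeta_{\DA}$ extends meromorphically to $\C$. Its poles are at most double and lie in
\[
\Sd_1:=-2\N+\tfrac{2\pi i}{\log q}\,\Z .
\]
It grows polynomially in vertical strips, at any fixed distance from $\Sd_1$. The coefficient of $(s+2p)^{-2}$ at $s=-2p$ is $4\sigma_p/\log^2q$. The function $\zeta_{\DA}+\dim\Ker\DA-\zeta_\DD$ is holomorphic for $\Re(s)>-2$ and vanishes at $s=0$.
\end{prop}

\begin{proof}
Summing \eqref{clusterexp} over $n$ shows that
\[
\zeta_{\DA}(s)-\sum_{j=0}^{J-1}\Big(\frac{4a_j(s)\,q^{s+2j}}{(1-q^{s+2j})^2}+\frac{2b_j(s)\,q^{s+2j}}{1-q^{s+2j}}\Big)
\]
is holomorphic for $\Re(s)>-2J$, with polynomial growth in vertical strips. This gives all the statements but the last. The function in the last statement is
\[
2\sum_{n\geq1}\sum_{\kappa\in C_n}\big(\kappa^{-s}-(q^{-n}-q^n)^{-s}\big),
\]
where $0^{-s}$ is read as $1$. Its $n$-th term is $\OO(n^2q^{n(\Re(s)+2)})$ locally uniformly in $s$, and vanishes at $s=0$.
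\end{proof}

\section{Heat kernel expansion}\label{heat}

We begin with the asymptotic expansion, which follows by the Mellin transform method \cite{FGD} used in \cite{EIS,EZ}.

\begin{theorem}\label{asym}
For every selfadjoint one-form $\Ag$ and every $J\in\N$, as $t\downarrow0$,
\[
\Tr e^{-t|\DA|}=\sum_{j=0}^{J}t^j\,\big(g_j\log^2t+h_j(\log t)\log t+c_j(\log t)\big)+\OO(t^{J+1/2}),
\]
where $h_j,c_j$ are smooth functions of period $\log q$ and
\begin{equation}\label{g}
g_{2p}=\frac{2\,\sigma_p}{(2p)!\,\log^2q}\,.
\end{equation}
For odd $j$, we have $g_j=h_j=0$ and $c_j=-\zeta_{\DA}(-j)/j!$. The term $j=0$ does not depend on $\Ag$.
\end{theorem}

\begin{proof}
We have
\[
\Tr e^{-t|\DA|}=\dim\Ker\DA+\frac1{2\pi i}\int_{\Re(s)=1}\Gamma(s)\,\zeta_{\DA}(s)\,t^{-s}\,ds .
\]
By Proposition \ref{mero}, the integrand decays faster than any power of $\Im(s)$ in vertical strips, away from $\Sd_1$. So we can move the line to $\Re(s)=-J-1/2$, where the integral is $\OO(t^{J+1/2})$.

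For even $j$, the line $\Re(s)=-j$ carries a pole of order at most three at $-j$, and poles of order at most two at $-j+2\pi ik/\log q$, $k\ne0$. By Cauchy's estimate, their Laurent coefficients decay rapidly in $k$. They are the Fourier coefficients of $h_j$ and $c_j$, up to sign, and the triple pole gives \eqref{g}. For odd $j$ there is only the simple pole of $\Gamma$. The last statement follows from that of Proposition \ref{mero}.
\end{proof}

\begin{rem}\label{first}
The first coefficients:\\
For $\Ag=0$ we get $\sigma_p=\CT\lambda(x)^p=(-1)^p\binom{2p}{p}$. Thus $\sum_jg_jt^j=2J_0(2t)/\log^2q$, the Bessel function found in \cite{EIS}. In general, let $\omega_0$ and $\omega_1$ be the coefficients of $(a^*)^2$ and $c^*a^*$ in $\omega$. Then $\sigma(\phi)=-\omega_1$, $\sigma(\psi Y^{-1})=-Q\bar\omega_1$ and $\sigma(\psi\phi)=|\omega_0|^2$, so
\[
\sigma_1=-2+2\,\Re(\omega_1)+|\omega_0|^2 .
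\]
\end{rem}

\subsection{An exact formula}

For $r\in\N$ define
\[
\Theta_r(t):=2\sum_{n\ge n_0}\tau_r\big(n;e^{-t\sqrt z}\big).
\]

\begin{theorem}\label{exact}
For every selfadjoint one-form $\Ag$ and every $t>0$,
\begin{equation}\label{iterated}
\Tr e^{-t|\DA|}=2\sum_{n<n_0}\sum_{\kappa\in C_n}e^{-t\kappa}+\sum_{r=0}^\infty\Theta_r(t).
\end{equation}
The first sum is an entire function of $t$ and the second converges geometrically. Each $\Theta_r$ is equal, for all $t>0$, to a convergent series of the form \eqref{series}.
\end{theorem}

\begin{proof}
On $\Gamma_n$ we have $\Re\sqrt z\ge\delta q^{-n}$ for some $\delta>0$. So \eqref{taubound} gives
\begin{equation}\label{thetabound}
|\Theta_r(t)|\le C\,2^{-r}\sum_nn^2e^{-\delta tq^{-n}},
\end{equation}
and \eqref{iterated} follows from \eqref{neumann}.

By Lemma \ref{rational}, $\Theta_r$ is an entire function plus a finite sum of terms $t^k\Theta(t)$, where
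\[
\Theta(t)=\sum_{n\ge N}n^i\,F(q^n)\,e^{-t(q^{-n}-q^n)},\qquad i\in\{0,1\},\quad F\text{ rational}.
\]
We take $N$ so large that $\varrho:=q^{N-1}$ satisfies $\varrho^2\le1/2$ and $F$ has no pole in $0<|y|\le\varrho$. Write $F(y)(1-y^2)^{-s}=\sum_{j\ge j_0}F_j(s)y^j$. Cauchy's estimate gives $|F_j(s)|\le C\varrho^{-j}2^{|\Re(s)|}e^{\pi|\Im(s)|/6}$. For large $\Re(s)$, the Mellin transform of $\Theta$ is $\Gamma(s)Z(s)$ with
\[
Z(s)=\sum_{j\ge j_0}F_j(s)\sum_{n\ge N}n^iq^{n(s+j)} .
\]
The inner sum extends meromorphically, with at most double poles in $\Z+\frac{2\pi i}{\log q}\Z$. At a fixed distance from this lattice it is $\OO(q^{N(\Re(s)+j)})$. Hence $Z$ extends in the same way, and $|Z(s)|\le C^{1+|\Re(s)|}e^{\pi|\Im(s)|/6}$ away from the lattice.

We now move the line of integration as in the previous proof. Since
\[
|\Gamma(-J-\tfrac12+iy)|\le 2^{J+1}\,|\Gamma(\tfrac12+iy)|/J!\le C\,2^Je^{-\pi|y|/2}/J!\,,
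\]
the integral over $\Re(s)=-J-1/2$ is $\OO((Ct)^{J+1/2}/J!)$. It tends to $0$ for every $t>0$. So $\Theta_r$ is the sum of a series \eqref{series}, with possibly finitely many terms of negative index. Those terms vanish, because $\Theta_r(t)=\OO(|\log t|^3)$ as $t\downarrow0$ by \eqref{thetabound}.
\end{proof}

For $\Ag=0$ only $r=0$ remains, and we recover the exactness proved in \cite{EIS}.

\subsection{About the convergence of the expansion}

We measure the growth of the coefficients \eqref{g} by
\[
\rho(\omega):=\limsup_{p\to\infty}\frac{\log|\sigma_p(\omega)|}{p^2\,\log q^{-1}}\,.
\]

\begin{theorem}\label{growth}
Let $0<q<1$.
\begin{enumerate}
\item[(i)] For every $\omega\in\A_{-2}$ there is $C$ with $|\sigma_p|\le C^pq^{-p^2}$. In particular $\rho(\omega)\le1$.
\item[(ii)] If $R\geq 2$ is even, then $\rho\big(\eps\,c^{R-1}(a^*)^{R+1}\big)\ge\big(\frac R{R+2}\big)^2$ for every $\eps\in\C\setminus\{0\}$. Hence $\sup_\omega\rho(\omega)=1$.
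\item[(iii)] For every $\omega\ne0$ there is $\delta>0$ such that $\rho(\eps\omega)\ge\delta$ for Lebesgue almost every $\eps\in\C$.
\end{enumerate}
\end{theorem}

We draw the main consequence before giving the proof.

\begin{cor}\label{rigid}
For a selfadjoint one-form $\Ag$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Ag=0$;
\item[(b)] for all $w\neq0$ and $t>0$, the heat trace $\Tr e^{-t|\DD_w+\Ag|}$ is the sum of its expansion \eqref{series};
\item[(c)] for each $w$ in a set of positive measure, this expansion converges on some interval $(0,t_0)$.
\end{enumerate}
For $\omega=c^{R-1}(a^*)^{R+1}$ with $R$ even, there is no $w$ for which it converges on such an interval.
\end{cor}

\begin{proof}
We have seen that (a) implies (b), and (b) implies (c). Suppose that the series \eqref{series} of $\DD+\Ag_{\eps\omega}$ converges at $t$, $qt$ and $q^2t$. Then the bracket multiplying the $j$-th power is $\OO(C^j)$ at these three points. By periodicity, its second difference is $2g_j\log^2q$. So $|\sigma_p(\eps\omega)|\le C^p(2p)!$ by \eqref{g}, and $\rho(\eps\omega)\le0$. We conclude by \eqref{scale} and parts (ii) and (iii) of Theorem \ref{growth}.
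\end{proof}

In the rest of this section we compute modulo $v$. Thus $U$ is central, $xY=QYx$, and
\begin{equation}\label{Hmodv}
H=(x^{-1}-1+\psi)\,(1-x-Q^{-1}Y^{-1}+\phi),\qquad Y^iX^j=U^jY^ix^j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{growth} (i) and (ii)]
Write the monomials of $H$ as $U^jY^ix^{i-i'}$. By Lemma \ref{diffop}(i) they all satisfy $i\ge-1$ and $i'\ge-1$. A product of $p$ of them, numbered from the right, has non-zero trace only if $\sum j_t=\sum i_t=\sum i'_t=0$. In that case $\sum_{t<t'}i_ti_{t'}=-\frac12\sum i_t^2$, so the trace is $Q^E$ with
\begin{equation}\label{area}
E=\sum_{t<t'}i_t\,(i_{t'}-i'_{t'})=-S+\OO(p),\qquad S:=\sum_{t<t'}i_t\,i'_{t'} .
\end{equation}
The form $S$ is bilinear on a product of two copies of the simplex $\{i_t\ge-1,\ \sum i_t=0\}$. So it is maximal at a pair of vertices $i_t=p\,\delta_{t,t_1}-1$, $i'_t=p\,\delta_{t,t_2}-1$. There
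\[
S=p^2\,\mathbf 1_{t_1<t_2}+p\,(t_1-t_2)-\tfrac12p(p-1)\le\tfrac12p^2 .
\]
There are at most $C^p$ products, each with a coefficient of modulus at most $C^p$. This proves (i).

For $\omega=\eps\,c^{R-1}(a^*)^{R+1}$ there are positive numbers $\eta_i$ such that
\[
\phi=-\eps\,\eta_0\,Y^{-1}\prod_{i=1}^{R+1}(1-\eta_iY)\,X^{-R},\qquad \psi=-\bar\eps\,\eta_{-1}Y^RX^R .
\]
The automorphism $x\mapsto-x$, $Y\mapsto-Y$, $U\mapsto U$ preserves $\sigma$. As $R$ is even, it turns $-H$ into a combination of monomials in $\eps,\bar\eps,U,Y,x$ with positive coefficients. A product with $\sum j_t=0$ contains $\eps$ and $\bar\eps$ equally often. So all contributions to $\sigma_p$ have the sign $(-1)^p$.

For $p=k(R+2)$, take from the right $k$ factors $Y^RX^R$, then $k$ factors $X^{-R}$, then $kR$ factors $Y^{-1}$. Their pairs $(i,i')$ are $(R,0)$, $(0,R)$ and $(-1,-1)$, so $S=\binom{kR}2$. By \eqref{area}, $|\sigma_p|\ge C^{-p}q^{-k^2R^2}$, which proves (ii).
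\end{proof}

\subsection{Divergence in every direction}

For a general $\omega$ the contributions to $\sigma_p$ have different phases. We isolate one coefficient of the polynomial
\[
\sigma_p(\eps\omega)=\sum_{r,r'\le p}\sigma_p^{r,r'}\,\eps^r\bar\eps^{\,r'}
\]
in which the cancellations can be controlled.

\begin{prop}\label{coefficient}
Let $\omega\neq0$. There is $\delta_0>0$ such that $\max_{r,r'}|\sigma_p^{r,r'}|\ge q^{-\delta_0p^2}$ for infinitely many $p$.
\end{prop}

\begin{proof}
Let $\phi,\psi,P,\widetilde P$ be attached to $\omega$, and let $k$ be a large integer. We choose $(r,r')$ as follows.

\emph{Case 1: the exponents of $P$ are all $\ge0$ or all $\le0$.} Let $j_-$ and $j_+$ be the exponents of smallest and largest modulus. Take $(r,r')=(k|j_+|,k|j_-|)$, or $(k,0)$ if $j_+=0$.

\emph{Case 2: the extreme exponents of $P$ are $-\alpha<0<\beta$.} Take $(r,r')=(k(\alpha+\beta),0)$.

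In both cases put $d:=R(r+r')$ and $p:=Md$, where the large integer $M$ will be fixed at the end. The constants $C$, and those implied by $\OO$, depend only on $q$ and $\omega$.

\smallskip
\emph{Step 1: expansion in loops.} For the one-form $\Ag_{\eps\omega}$, formula \eqref{Hmodv} gives $H=\lambda(x)+K$ with
\[
K=-Q^{-1}(x^{-1}-1)Y^{-1}+\eps\,(x^{-1}-1)\phi+\bar\eps\,\psi\,(1-x)+\eps\bar\eps\,\psi\phi-\bar\eps\,Q^{-1}\psi Y^{-1}.
\]
Expanding $\phi$ and $\psi$ in monomials writes $K$ as a finite sum of \emph{steps} $\eps^b\bar\eps^{\,b'}U^jY^if(x)$, with $f$ a Laurent polynomial. We call $(b,b')$ the bidegree of the step, $j$ its charge and $i$ its rise. The first term of $K$ is the \emph{descent}; it is the only step of bidegree $(0,0)$. The integer $R(b+b')-i$ is non-negative, and we call the step \emph{full} when it vanishes. The full steps come from the second, third and fourth terms of $K$, and use only monomials of $Y^RP(X)$ and $Y^R\widetilde P(X)$.

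To a word $\gamma$ of $\ell$ steps we attach the heights $n_t:=i_1+\dots+i_t$, $0\le t\le\ell$, and the weight
\[
W_\gamma(x):=\prod_{t=1}^\ell f_t(Q^{n_{t-1}}x).
\]
A \emph{loop} is a word of total bidegree $(r,r')$, total rise $0$ and total charge $0$. Expanding $H^p$ and using the cyclicity of $\sigma$, we get
\begin{equation}\label{loops}
\sigma_p^{r,r'}=\sum_{\text{loops }\gamma}\frac p\ell\,I_\gamma,\qquad
I_\gamma:=\CT\Big[W_\gamma(x)\sum_{k_1+\dots+k_\ell=p-\ell}\ \prod_{t=1}^{\ell}\lambda(Q^{n_{t-1}}x)^{k_t}\Big].
\end{equation}
A loop has at most $d$ descents, so $\ell\le2d$ and there are at most $e^{Cd}$ loops. The number $I_\gamma$ is invariant under cyclic rotation of $\gamma$. We rotate each loop so that its heights are non-negative.

Write the maximal height of a loop as $d-L$, and cut the loop where this height is reached. Then $L$ is the sum of $R(b+b')-i$ over the first part plus the sum of $R(b+b')$ over the second. Hence $L\ge0$, the first part has at most $L$ steps which are not full, and the second has at most $L$ steps which are not descents. The loops with $L=0$ consist of full steps followed by $d$ descents, and we call them \emph{top loops}. Each has $\ell$ distinct rotations, so together they contribute $p\sum_{\rm top}I_\gamma$ to \eqref{loops}.

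Let $f^+$ denote $f$ with its coefficients replaced by their moduli, and define the size of a word by
\[
N(\gamma):=\prod_{t=1}^\ell Q^{d/2}f_t^+\big(Q^{n_{t-1}-d/2}\big).
\]
For words of length $\OO(d)$ we have $\log N(\gamma)=\OO(d^2)$. Inserting or deleting one step changes $\log N$ by $\OO(d)$: one factor $e^{\OO(d)}$ appears or disappears, and the other heights move by $\OO(1)$.

\smallskip
\emph{Step 2: a single top loop.} Substitute $-x$ for $x$ in $I_\gamma$. We have $-\lambda(-x)=x^{-1}+2+x$. For the descent, $f(-x)$ has positive coefficients. For a full step of charge $j$, it has positive coefficients once we remove the coefficients taken from $P$ and $\widetilde P$, the sign $(-1)^j$, and one more sign if the bidegree is $(1,0)$. A top loop has $\ell-d-r'$ steps of bidegree $(1,0)$. Therefore no cancellation occurs in $I_\gamma$, and
\begin{equation}\label{phase}
I_\gamma\in(-1)^{p-d-r'}\,\pi_\gamma\cdot[0,\infty),
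\end{equation}
where $\pi_\gamma$ is the product of the coefficients of $P$ and $\widetilde P$ used by $\gamma$.

The exponents of $W_\gamma$ are $\OO(d)$. So it has a term $w_ex^e$ with $|w_e|Q^{-de/2}\ge e^{-Cd}N(\gamma)Q^{-d\ell/2}$. For large $M$ we can choose $\mu,\nu\ge0$ with $\nu-\mu=e$ and $\mu+\nu\in\{p-\ell-1,p-\ell\}$. The heights $0$ and $d$ both occur in $\gamma$. So the inner sum in \eqref{loops} contains the monomial $x^\mu(Q^dx)^{-\nu}$, with a coefficient of modulus at least $1$. Keeping only this product gives
\begin{equation}\label{lower}
|I_\gamma|\ge|w_e|\,Q^{-de/2}\,Q^{-d(\mu+\nu)/2}\ge e^{-Cd}\,N(\gamma)\,Q^{-dp/2}.
\end{equation}

\smallskip
\emph{Step 3: a reference loop.} We claim that there is a top loop $\gamma_0$ such that
\begin{equation}\label{reference}
\Big|\sum_{\rm top}I_\gamma\Big|\ge e^{-Cd}\,|I_{\gamma_0}|,\qquad\text{and}\qquad N(\gamma)\le e^{CLd}\,N(\gamma_0)\ \text{ for all loops with }L\ge1 .
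\end{equation}
Let $\gamma$ be a loop with $L\geq1$. Delete its at most $2L$ exceptional steps, restore the bidegree by inserting full steps, and adjust the number of descents. After $\OO(L)$ such operations we have a word $\gamma'$ of bidegree $(r,r')$, made of full steps followed by $d$ descents. Its total charge is $\OO(L)$, and $N(\gamma)\le e^{CLd}N(\gamma')$.

In Case 1, call $X^{j_-}$ in $P$ and $X^{-j_+}$ in $\widetilde P$ the preferred monomials. A word of full steps of bidegree $(r,r')$ which uses only these has charge $0$. By Lemma \ref{diffop}(ii), every other monomial moves the charge by at least $1$, always in the same direction. So the top loops use only preferred monomials, and by \eqref{phase} all their $I_\gamma$ have the same phase. Likewise $\gamma'$ uses only $\OO(L)$ other monomials, and replacing them turns it into a top loop. Thus \eqref{reference} holds with $\gamma_0$ a top loop of maximal size.

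In Case 2, number the $r$ full steps by $-\alpha k\le t<\beta k$, and write $P=\sum_jP_jX^j$. The step $t$ starts at the height $R(t+\alpha k)$. All top loops have the same heights, and their charges satisfy $\sum j_t=0$. So $I_\gamma=I\cdot\prod_tP_{j_t}Q^{Rtj_t}$ with $I$ independent of $\gamma$, and
\[
\sum_{\rm top}I_\gamma=I\cdot\CT_\xi\prod_{t=-\alpha k}^{\beta k-1}P(Q^{Rt}\xi).
\]
Let $\gamma_0$ have the charges $j_t^0=\beta$ for $t<0$ and $j^0_t=-\alpha$ for $t\ge0$; these sum to $0$. The first inequality of \eqref{reference} is then Lemma \ref{ctlemma} with $\theta=Q^R$. The charges $j_t$ of $\gamma'$ satisfy $t(j_t-j_t^0)\ge0$ and $\sum(j_t-j_t^0)=\OO(L)$. Hence
\[
\frac{N(\gamma')}{N(\gamma_0)}\le e^{Cd}\prod_tQ^{(Rt+R\alpha k-d/2)(j_t-j_t^0)}\le e^{CLd},
\]
which is the second inequality.

\smallskip
\emph{Step 4: the other loops.} Let $1\le L\le d$. We bound $|I_\gamma|$ by the maximum modulus of the bracket in \eqref{loops} on the circle $|x|=Q^{-(d-L)/2}$. There $|W_\gamma|\le e^{CLd}N(\gamma)Q^{-d\ell/2}$ and, for large $d$,
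\[
|\lambda(Q^{n_t}x)|\le Q^{-(d-L)/2}\big(1+Q^{(d-L)/2}\big)^2\le Q^{-d/2+L/4}.
\]
For the last inequality, note that the squared bracket tends to $1$ uniformly for $L\le d/2$, and is at most $4$ for $L>d/2$. The inner sum in \eqref{loops} has $\binom{p-1}{\ell-1}\le(3M)^{2d}$ terms. With \eqref{reference} this gives
\[
|I_\gamma|\le\big(e^{C}\,9M^2\,Q^{(M-2)/4}\big)^{Ld}\,N(\gamma_0)\,Q^{-dp/2}.
\]
The first bracket tends to $0$ as $M\to\infty$, and there are at most $e^{Cd}$ loops. So, by \eqref{lower} and \eqref{reference}, for large $M$ the loops with $L\ge1$ contribute at most half as much as the top loops. Consequently
\[
|\sigma_p^{r,r'}|\ge e^{-Cd}N(\gamma_0)\,Q^{-dp/2}\ge e^{-Cd^2}q^{-Md^2}.
\]
For $M$ large and fixed, this exceeds $q^{-d^2}=q^{-p^2/M^2}$ for all large $k$.
\end{proof}

It remains to pass from one coefficient to almost every value of $\eps$. The principle that polynomial dependence on a parameter makes divergence generic is classical; see for instance P\'erez-Marco \cite{PM}. We use the inequality of Brudnyi and Ganzburg \cite{BG}: if $S$ is a real polynomial of degree at most $k$ in two real variables, $B$ is a disc and $E\subset B$ has positive measure, then $\sup_B|S|\le(8|B|/|E|)^k\sup_E|S|$.

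\begin{proof}[Proof of Theorem \ref{growth} (iii)]
Let $\delta=\delta_0/2$. The set of $\eps$ with $\rho(\eps\omega)<\delta$ is contained in the union over $N\ge1$ of the closed sets
\[
E_N:=\big\{|\eps|\le N:\ |\sigma_p(\eps\omega)|\le q^{-\delta p^2}\text{ for all }p\ge N\big\}.
\]
Suppose that some $E_N$ has positive measure. Apply the above inequality to the real and imaginary parts of $\sigma_p(\eps\omega)$, which have degree at most $2p$. It gives $|\sigma_p(\eps\omega)|\le C^pq^{-\delta p^2}$ on the unit disc for $p\geq N$. The coefficients of a polynomial of degree $2p$ are bounded by $C^p$ times its supremum on that disc. This contradicts Proposition \ref{coefficient}.
\end{proof}

\section{Spectral action}\label{sa}

\begin{definition}
Let $\mathcal F$ be the set of $f\in C^\infty([0,\infty))$ for which there is $\eta>0$ such that, for all $k\in\N$, we have $f^{(k)}(y)=\OO(y^{-k-\eta})$ as $y\to\infty$.
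\end{definition}

This class contains all Schwartz functions, and in particular the smooth cut-offs with compact support.

\begin{theorem}\label{action}
For every $f\in\mathcal F$, every selfadjoint one-form $\Ag=\Ag_\omega$ and every $J\in\N$, as $\Lambda\to\infty$,
\[
\Tr f(|\DA|/\Lambda)=\sum_{j=0}^J\Lambda^{-j}\big(g_j^f\log^2\Lambda+h_j^f(\log\Lambda)\log\Lambda+c_j^f(\log\Lambda)\big)+\OO(\Lambda^{-J-1/2}).
\]
Here $h^f_j,c^f_j$ are smooth of period $\log q$, the term $j=0$ does not depend on $\Ag$, and
\[
g^f_{2p}=\frac{2f^{(2p)}(0)\,\sigma_p}{(2p)!\,\log^2q}\,.
\]
For odd $j$, the bracket is the constant $f^{(j)}(0)\,\zeta_{\DA}(-j)/j!$.

Assume moreover that $|f^{(2p)}(0)|\ge e^{-o(p^2)}$. If $\Ag\ne0$, then for almost every $w$ the expansion of $\Tr f(|\DD_w+\Ag|/\Lambda)$ converges on no half-line $(\Lambda_0,\infty)$. For $\omega=c^{R-1}(a^*)^{R+1}$ with $R$ even, this holds for every $w$.
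\end{theorem}

\begin{proof}
Integration by parts writes the Mellin transform of $f$ as
\[
\frac{(-1)^k}{s(s+1)\cdots(s+k-1)}\int_0^\infty f^{(k)}(y)\,y^{s+k-1}\,dy,\qquad -k<\Re(s)<\eta .
\]
So it is meromorphic for $\Re(s)<\eta$ and decays faster than any power of $\Im(s)$ in vertical strips. Its only poles are simple ones at $s=-j$, with residues $f^{(j)}(0)/j!$. The proof of Theorem \ref{asym} now applies with this function in place of $\Gamma$, with $t=\Lambda^{-1}$, and starting from the line $\Re(s)=\eta/2$.

As in the proof of Corollary \ref{rigid}, convergence on a half-line for $\DD+\Ag_{\eps\omega}$ forces $g_{2p}^f=\OO(C^p)$. By the assumption on $f$, this gives $\rho(\eps\omega)\le0$. We conclude by \eqref{scale} and Theorem \ref{growth}.
\end{proof}

The additional assumption holds for $e^{-y}$, $e^{-y^2}$ and $(1+y)^{-\eta}$, and for the Laplace transform of any non-zero finite positive measure with compact support in $(0,\infty)$.

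\section{Conclusions}

For an arbitrary selfadjoint one-form on the standard Podle\'s sphere, we have found the following.
\begin{itemize}
\item The zeta-function is meromorphic on $\C$, with at most double poles in the same set $\Sd_1$ as for $\Ag=0$.
\item The heat trace and the spectral action have complete asymptotic expansions. The one-form first affects the logarithmic terms at the order $\Lambda^{-2}$, and Remark \ref{first} gives the coefficient of $\Lambda^{-2}\log^2\Lambda$.
\item Exactness of the heat trace expansion persists at each order of perturbation theory, and the orders sum to the heat trace.
\item The full expansion converges for all $w$ only when $\Ag=0$. Otherwise, for almost every $w$, the coefficients $g_{2p}$ exceed $q^{-\delta p^2}$ in modulus along a subsequence, for some $\delta>0$. The supremum of the possible $\delta$ is $1$.
\end{itemize}

It remains open whether some $\Ag\ne0$ has a convergent expansion for an exceptional value of $w$. This would be excluded by a proof that $\rho(\omega)>0$ for every $\omega\ne0$, which is a question about the constant terms of the powers of the single element \eqref{Hmodv} of a quantum torus.

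\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

Duistermaat and van der Kallen \cite{DvK} proved that if a Laurent polynomial in one variable has both positive and negative exponents, then infinitely many of its powers have a non-zero constant term. We need a quantitative analogue for products of dilates.

\begin{lemma}\label{ctlemma}
Let $0<\theta<1$ and $P(\xi)=\sum_{j=-\alpha}^{\beta}P_j\xi^j$, with $\alpha,\beta\ge1$ and $P_{-\alpha}P_\beta\ne0$. There is $C$ such that, for all large $k$,
\[
\Big|\CT_\xi\prod_{t=-\alpha k}^{\beta k-1}P(\theta^t\xi)\Big|\ \ge\ e^{-Ck}\prod_{t=-\alpha k}^{-1}|P_\beta|\,\theta^{\beta t}\ \prod_{t=0}^{\beta k-1}|P_{-\alpha}|\,\theta^{-\alpha t}.
\]
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_{\alpha+\beta}$ be the zeros of $P$, so that
\[
P(\xi)=P_{-\alpha}\,\xi^{-\alpha}\prod_l(1-\xi/z_l)=P_\beta\,\xi^\beta\prod_l(1-z_l/\xi).
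\]
Use the first form for $t\ge0$ and the second for $t<0$. The powers of $\xi$ in front cancel. So the left-hand side equals $|\Psi(\theta^k)|$ times the two products on the right, where, with $(z;\theta)_\infty=\prod_{n\ge0}(1-\theta^nz)$,
\[
\Psi(y):=\oint_{|\xi|=1}\Phi(\xi,y)\,\frac{d\xi}{2\pi i\,\xi},\qquad
\Phi(\xi,y):=\prod_l\frac{(\xi/z_l;\theta)_\infty\,(\theta z_l/\xi;\theta)_\infty}{(y^\beta\xi/z_l;\theta)_\infty\,(y^\alpha\theta z_l/\xi;\theta)_\infty}\,.
\]
The function $\Psi$ is holomorphic near $y=0$. It suffices to show that it is not identically zero, since then $|\Psi(\theta^k)|\ge e^{-Ck}$ for large $k$.

Call the points $y^{-\beta}\theta^{-n}z_l$, $n\ge0$, the outer poles of $\Phi$, and the points $y^\alpha\theta^nz_l$, $n\ge1$, its inner poles. For small $y\neq0$, $\Psi(y)$ is the integral over any large circle avoiding the poles, minus the residues of $\Phi/\xi$ at the outer poles inside that circle. This expression stays holomorphic in $y$ as long as no outer pole meets an inner pole. A meeting requires $y^{\alpha+\beta}=\theta^{-n}z_l/z_{l'}$ with $n\ge1$, which happens for finitely many $y$ with $|y|<2$. So $\Psi$ continues to this disc minus a finite set. We show that $\Psi(y)\to1$ as $y\to1$.

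Fix a large circle which avoids the points $\theta^nz_l$, $n\in\Z$. On it $\Phi\to1$ uniformly, so the integral tends to $1$. Each of the finitely many outer poles inside it tends to some point $\xi_0$. Near $(\xi_0,1)$, the function $\Phi$ is a holomorphic function times
\[
\frac{(\xi-\xi_0)^{\mu+\nu}}{(\xi-y^{-\beta}\xi_0)^\mu\,(\xi-y^\alpha\xi_0)^\nu},\qquad \mu\ge1,\ \nu\ge0 .
\]
For a small fixed $\eta>0$, the circle of radius $\eta|y-1|$ about $y^{-\beta}\xi_0$ does not enclose $y^\alpha\xi_0$, and this fraction is bounded on it as $y\to1$. So the residue at $y^{-\beta}\xi_0$ is $\OO(|y-1|)$. Hence $\Psi(y)\to1$, and $\Psi\not\equiv0$.
\end{proof}

\end{document}
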